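\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}

\title{Reversible water transport and the order of meetings in the Deffuant model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Water can be moved between barrels on the vertices of a graph by letting neighboring levels even out. Any profile obtained in this way is majorized by the initial one. We show that on large graphs of superlinear growth, such as boxes in $\Z^d$ with $d\geq2$, this is asymptotically the only restriction. In particular, the levels can be permuted at will, with vanishing average error and without pumps. We then determine how much the order of meetings matters in the Deffuant model of opinion formation on $\Z^d$, $d\geq2$. For uniform initial opinions and any confidence bound $0<\theta<\frac34$, a translation invariant arrangement of finitely many meetings per edge can force consensus, and another one can prevent it forever. For $\theta>\frac34$ every such arrangement leads to consensus. We find the corresponding threshold for every initial law with support $[0,1]$.
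\end{abstract}

\section{Introduction}

Place a barrel on every vertex of a connected graph $G=(V,E)$, and a pipe with a valve on every edge. A profile $\eta\in[0,1]^V$ lists the water levels. Opening the pipe $\langle x,y\rangle$ for a while performs the \emph{move}
\begin{equation}\label{move}
\eta'(x)=\eta(x)+\mu\,(\eta(y)-\eta(x)),\qquad \eta'(y)=\eta(y)+\mu\,(\eta(x)-\eta(y))
\end{equation}
for some $\mu\in[0,\frac12]$. H\"aggstr\"om and Hirscher \cite{HH15,HH19} asked how high one given barrel can be filled by such moves. They found the question to be NP-hard on finite graphs. For i.i.d.\ uniform levels they showed that the answer is $1$ on every infinite quasi-transitive graph except $\Z$. Their strategy spends a huge number of barrels on a single one. Here we ask what can be achieved in all barrels at once.

\begin{definition}
Let $G$ be finite, and let $\mathcal R(\eta)$ be the set of profiles obtainable from $\eta$ by finitely many moves. We write $\zeta\prec\eta$, and say that $\eta$ \emph{majorizes} $\zeta$, if $\sum_x\phi(\zeta(x))\leq\sum_x\phi(\eta(x))$ for all convex $\phi$. The \emph{irreversibility} of $G$ is
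$$\Delta(G)=\sup_{\eta\in[0,1]^V}\ \sup_{\zeta\prec\eta}\ \inf_{\rho\in\mathcal R(\eta)}\ \frac1{|V|}\sum_{x\in V}|\rho(x)-\zeta(x)|.$$
\end{definition}

Every $\rho\in\mathcal R(\eta)$ satisfies $\rho\prec\eta$, so $\Delta(G)$ measures how far this necessary condition is from being sufficient. The profiles majorized by $\eta$ include all its permutations. On a path, moves preserve monotonicity, so a full half and an empty half cannot trade places and $\Delta\geq\frac12$. Our first result, Theorem \ref{rev}, says that $\Delta\to0$ along every sequence of graphs whose balls grow faster than linearly. On a large square grid, for instance, random water levels can be sorted with almost no loss.

The interest in water transport comes from the \emph{Deffuant model} \cite{DNAW}. There the levels are opinions, initially i.i.d., and neighbors meet at the times of independent unit rate Poisson processes on the edges. A meeting performs (\ref{move}), with a fixed $\mu\in(0,\frac12]$, if the two opinions differ by at most the confidence bound $\theta$. Otherwise it has no effect. There is \emph{weak consensus} if the difference along every edge tends to $0$, and an edge is \emph{finally blocked} if its difference eventually stays above $\theta$.

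For uniform opinions on $\Z$, Lanchier \cite{Lan} and H\"aggstr\"om \cite{Hag} proved that the transition between these scenarios takes place at $\theta=\frac12$. Simulations suggest the same value on $\Z^d$ \cite{For}. For $d\geq2$, H\"aggstr\"om and Hirscher \cite{HH14} proved weak consensus for $\theta>\frac34$. We know of no published improvement of this bound, and of no proof that consensus fails for any $\theta>0$. The main tools in \cite{Hag,HH14} are flat vertices and convex energies, and the estimates they give hold whatever the order of the meetings. The question behind \cite{HH15} is how much control of this kind survives in higher dimensions.

Our second result, Theorem \ref{main}, answers this question. Before the Poisson clocks start, we allow a translation invariant \emph{prelude} of finitely many meetings per edge, chosen in view of the opinions and subject to the confidence bound. On $\Z$ this does not move the threshold $\frac12$. On $\Z^d$ with $d\geq2$, a prelude can force consensus for every $\theta>0$, and it can prevent consensus for every $\theta<\frac34$. So the bound $\frac34$ is the exact threshold for consensus regardless of the prelude. We do not determine the critical value of the model without a prelude. The theorem shows that any improvement of $\frac34$, and any proof of disagreement for small $\theta$, has to exclude these orders of meetings.

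One ingredient of our proofs is classical: two bodies can almost swap their temperatures if they are cut into many pieces that meet in countercurrent order \cite{MP}. Kolmes and Fisch \cite{KF} used this to recover rearrangements of a density from diffusive exchanges on finer and finer grids. Czartowski, de Oliveira Junior and Korzekwa \cite{CDK} used it to approximate swaps with the help of an added memory system. In our setting no barrel can be subdivided or added, and the profile may vary arbitrarily from one vertex to the next. Exact reachability on a fixed graph is studied in \cite{HSF,Tea,Vil,TY}.

Section \ref{pool} introduces the countercurrent exchange in the form we need. Section \ref{finite} turns it into a sorting procedure for single barrels and proves Theorem \ref{rev}. In Section \ref{boxes} we run this procedure under a confidence bound, by growing it from a small favorable patch of the initial profile. Section \ref{infinite} treats the infinite lattice.

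\section{Pooling and exchanging water}\label{pool}

In this section and the next, $G$ is finite with $N$ vertices. To \emph{pool} a connected set of vertices means to replace the levels in it by their average. A finite sequence $P$ of poolings acts on profiles as a doubly stochastic matrix. Its \emph{spread} on $\eta$ is the largest difference between two levels that are pooled together when $P$ is run from $\eta$.

\begin{lemma}\label{basic}
Let $P$ be a sequence of poolings.
\begin{enumerate}[(a)]
\item $P$ is a contraction for $\|\cdot\|_1$ and $\|\cdot\|_\infty$. Its spreads on two profiles $\eta$ and $f$ differ by at most $2\|\eta-f\|_\infty$.
\item Let $\mu\in(0,\frac12]$, and let the spread of $P$ on $\eta$ be less than $\theta$. Then $P\eta$ can be approximated arbitrarily well from $\eta$ by finitely many moves with parameter $\mu$, each across a difference less than $\theta$.
\end{enumerate}
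\end{lemma}

\begin{proof}
Part (a) holds because every initial segment of $P$ is doubly stochastic. For (b), note that repeated sweeps through a spanning tree of a connected set drive its levels to their average (La.\ 2.2 in \cite{HH15}), and keep them in the interval they span. Replace each pooling by sufficiently many sweeps. By (a) the errors at most add up, and if their sum is small then no difference reaches $\theta$.
\end{proof}

\begin{definition}
A \emph{scaffold} is a partition of $V$ into a connected set $H$, the \emph{hub}, and further sets called \emph{cells}, such that every cell is anchored. Here a set $A\subseteq V\setminus H$ is \emph{anchored} if $H\cup A$ is connected. The \emph{mesh} is the largest size of the hub or a cell, divided by $N$.
\end{definition}

Unions of anchored sets are anchored. A small hub therefore lets distant sets interact while hardly affecting the result.

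\begin{lemma}\label{swap}
Fix $\beta>0$ and an integer $J\geq1$, and consider a scaffold of mesh at most $\delta$. Let $A,A'\subseteq V\setminus H$ be disjoint sets whose intersections with all cells are anchored, with $|A|\geq\beta N$ and $\big||A|-|A'|\big|\leq\delta N$. Suppose that the level is $a$ on $H\cup A$ and $a'$ on $A'$. Then poolings inside $H\cup A\cup A'$ produce the level $a'$ on $A$ and the level $a$ on $H\cup A'$, up to an error $J^{-1/2}+o(1)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
By an affine change we may take $a=1$ and $a'=0$. Grouping the intersections with cells, split $A$ and $A'$ into anchored parts $A_1,\dots,A_J$ and $A'_1,\dots,A'_J$, all of size $|A|/J+o(N)$. Pool $H\cup A_i\cup A'_l$ for all pairs $(i,l)$ in lexicographic order. Up to $o(1)$, the level $z_{i,l}$ produced by this pooling satisfies
$$z_{i,l}=\tfrac12(z_{i,l-1}+z_{i-1,l}),\qquad z_{i,0}=1,\qquad z_{0,l}=0.$$
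Hence $z_{i,J}=\Prob(T<i)$, where $T$ counts the tails before the $J$th head in fair coin tossing. As $T$ has mean $J$ and variance $2J$, the final average on $A$ is, up to $o(1)$,
$$\frac1J\sum_{i=1}^J\Prob(T<i)=\frac{\E(J-T)_+}{J}\leq\frac1{\sqrt{2J}}.$$
Conservation of water gives the corresponding bound on $A'$. Finish by pooling $H\cup A$ and then $H\cup A'$.
\end{proof}

\section{Reversibility on finite graphs}\label{finite}

\begin{theorem}\label{rev}
Let $(G_n)$ be finite connected graphs. Suppose that for every $L$ there is an $r\geq1$ such that, for all large $n$, every ball of radius $r$ in $G_n$ has at least $Lr$ vertices. Then $\Delta(G_n)\to0$.
\end{theorem}

No bound on the degrees is needed. The theorem applies to growing cubes and tori in dimension $d\geq2$, to rectangles whose shorter side tends to infinity, to complete binary trees and to bounded degree expanders.

\subsection{Sorting with a stock}

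Fix an integer $m\geq2$ and put $h=1/m$. A profile $f$ is \emph{graded} if its values are multiples of $h$, and a site at level $jh$ has \emph{grade} $j$. The vector $c(f,A)\in\R^{m+1}$ counts the sites of each grade $0,\dots,m$ in $A$. For two vectors we write $c'\preceq c$ if $\sum_j\phi(jh)c'_j\leq\sum_j\phi(jh)c_j$ for all convex $\phi$. In this case
\begin{equation}\label{cone}
c-c'=\sum_{j=1}^{m-1}w_j\,(e_{j-1}-2e_j+e_{j+1}),\qquad w_j=\sum_i(i-j)_+(c_i-c'_i)\geq0,
\end{equation}
where $e_0,\dots,e_m$ are the unit vectors. Indeed, $c-c'$ annihilates affine functions, so it is a combination of these second differences, and testing against $(i-j)_+$ identifies the coefficients.

\begin{definition}
A graded profile is \emph{$k$-layered} on a cell $Q$ if there are anchored sets $\emptyset=B_0\subseteq\dots\subseteq B_k=Q$ such that it is constant on each $B_l\setminus B_{l-1}$.
\end{definition}

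The idea of the next proof is to let two sets merge only when their levels already agree. A reserve of water of all grades is used to adjust the levels beforehand.

\begin{proposition}\label{sort}
For all $m,k$ and $\sigma,\epsilon>0$ there is a $\delta>0$ with the following property. Divide the cells of a scaffold of mesh at most $\delta$ into \emph{stock cells}, with union $S$, and \emph{working cells}, with union $U$. Let $f$ and $g$ be graded profiles on $V$ and $U$ respectively, and let $s'\in\R^{m+1}$. Assume that
\begin{enumerate}[(i)]
\item $f$ is constant on $H$ and on each stock cell, and both $f$ and $g$ are $k$-layered on each working cell;
\item all entries of $s:=c(f,S)$ and of $s'$ are at least $\sigma N$;
\item $\|c(g,U)-c\|_\infty\leq\delta N$ for some vector $c\preceq c(f,U)+s-s'$.
\end{enumerate}
Then there are a sequence $P$ of poolings, of spread at most $3h$ on $f$, and a graded profile $f'$ with $\|Pf-f'\|_\infty\leq\epsilon$, such that $f'=g$ on $U$, $f'=0$ on $H$, $f'$ is constant on each stock cell, and $\|c(f',S)-s'\|_\infty\leq\epsilon N$.
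\end{proposition}

\begin{proof}
Asymptotic notation refers to $\delta\to0$. We first transform $f$ into $f'$ by idealized operations on graded profiles, and then imitate these by poolings. Set aside a union $Z$ of stock cells of grade $0$ with $|Z|=\sigma N/10+o(N)$, and call the other stock cells \emph{free}. We use two operations.
\begin{itemize}
\item \emph{Exchange.} Let $A\supseteq Z$ be a set of constant grade that avoids $H$ and the free cells, and whose intersections with cells are anchored. Take a union of free cells of an adjacent grade, with size within $\delta N$ of $|A|$, and swap the two grades.
\item \emph{Mixing.} Take two unions of free cells, of grades $j-1$ and $j+1$ and of equal size up to $o(N)$, and give both the grade $j$.
\end{itemize}
Stock cells keep a constant grade under both. An exchange changes the total count vector by $o(N)$.

By (iii) and (\ref{cone}) there are numbers $0\leq w_j\leq2mN$ with
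\begin{equation}\label{balance}
s+c(f,U)-c(g,U)-\sum_jw_j(e_{j-1}-2e_j+e_{j+1})=s'+o(N).
\end{equation}
Let $M=\lceil40m/\sigma\rceil$. Distribute the working cells among batches $U_1,\dots,U_M$ such that
$$c(f,U_i)=c(f,U)/M+o(N),\qquad c(g,U_i)=c(g,U)/M+o(N).$$
A uniformly random distribution does this with high probability, since each count has variance at most $\sum_Q|Q|^2\leq\delta N^2$.

Round $i$ treats the batch $U_i$. By inserting empty layers, we can make the layers of every cell run through the grades $0,\dots,m$ cyclically, $k$ times. Taking unions over the batch gives sets $\emptyset=B_0\subseteq\dots\subseteq B_{k'}=U_i$, where $k'=k(m+1)$, whose intersections with cells are anchored and on whose successive differences $f$ is constant. Let $C_0\subseteq\dots\subseteq C_{k'}$ be the corresponding sets for $g$. The round consists of three stages.
\begin{enumerate}
\item For $l=1,\dots,k'$, use at most $m$ exchanges to bring $Z\cup B_{l-1}$ to the grade that $f$ has on $B_l\setminus B_{l-1}$. Then $Z\cup B_l$ has constant grade.
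\item For $l=k',\dots,1$, bring $Z\cup C_l$ to the grade that $g$ has on $C_l\setminus C_{l-1}$. Afterwards return $Z$ to grade $0$. Now the profile equals $g$ on $U_i$.
\item For each $j=1,\dots,m-1$, mix $w_j/M+o(N)$ sites of grade $j-1$ with as many of grade $j+1$.
\end{enumerate}
The number of operations is bounded in terms of $m,k,\sigma$. By (\ref{balance}), the count vector of the stock after round $i$ is $s+\frac iM(s'-s)+o(N)$, so its entries are at least $\sigma N-o(N)$. Within a round, the free cells of any grade therefore have total size at least
$$\sigma N-|Z|-|U_i|-4mN/M-o(N)\geq\sigma N/2.$$
As $|Z|+|U_i|\leq\sigma N/5$, all operations are possible. We let $f'$ be the final profile, with the hub at grade $0$.

It remains to imitate the operations. Pooling $H$ with the free cells of an adjacent grade changes the grade of the hub by one, with error $o(1)$. So we can give the hub any grade before each operation, and grade $0$ at the end. An exchange is imitated by Lemma \ref{swap}, with error $J^{-1/2}+o(1)$. Mixing is imitated, with error $o(1)$, by pooling the two sets together with the hub and the free cells of grade $j$. Each imitation has spread at most $2h$ on the idealized profile. By Lemma \ref{basic}\,(a) the errors at most add up. Choosing first $J$ large and then $\delta$ small makes their sum at most $\min\{\epsilon,h/2\}$, which also bounds the spread by $3h$.
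\end{proof}

\subsection{Finding a scaffold and a stock}

\begin{lemma}\label{skeleton}
Let $(G_n)$ be as in Theorem \ref{rev}, and fix $\epsilon>0$ and $m$. There is a $k$ such that, for large $n$, $G_n$ has a scaffold of mesh $o(1)$ and a set $W$ of at most $\epsilon N$ vertices with the following property. On every cell $Q$, each graded profile that is constant on $Q\cap W$ is $k$-layered.
\end{lemma}

\begin{proof}
Let $L$ and $r$ be as in the theorem. Placing disjoint balls of radius $r$ along a geodesic gives $\operatorname{diam}G_n\leq3N/L$ for large $n$. Since $L$ is arbitrary, $\operatorname{diam}G_n=o(N)$.

Now fix $L=5/\epsilon$ and a corresponding $r$. Let $X$ be a maximal set of vertices with mutual distances greater than $2r$. Then $|X|\leq N/(Lr)$, and every vertex is within distance $2r$ of $X$. Joining points of $X$ at distance at most $4r+1$ yields a connected graph on $X$ of diameter at most $\operatorname{diam}G_n$. Take a breadth-first tree of this graph, replace its edges by geodesics in $G_n$, and let $W$ be the set of vertices used. Then $|W|\leq(4r+1)|X|\leq\epsilon N$.

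Take a breadth-first tree of the subgraph induced on $W$, from the same root, and attach every other vertex to a neighbor that is closer to $W$. The resulting spanning tree has $D\leq(4r+1)\operatorname{diam}G_n+2r+1=o(N)$ generations. Let $H$ consist of the vertices with at least $\sqrt{DN}$ descendants, counting the vertex itself. This set is connected. Each generation contains at most $N/\sqrt{DN}$ of its vertices, so $|H|\leq\sqrt{DN}$. The cells are the components of the tree after removal of $H$, and they have fewer than $\sqrt{DN}$ vertices.

In a cell $Q$, take $Q\cap W$ as the first layer. Then add the vertices at distance $1,\dots,2r$ from $W$, in this order and one grade at a time. Each vertex is added together with or after its parent, unless the parent is in $H$. So all these sets are anchored, and $k=1+2r(m+1)$ suffices.
\end{proof}

A given profile need not contain a stock. However, since poolings are contractions in $\ell^1$, we may act as if it did.

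\begin{proof}[Proof of Theorem \ref{rev}]
Fix $\epsilon\in(0,\frac14)$, put $m=\lceil1/\epsilon\rceil$ and take the scaffold of Lemma \ref{skeleton}. Let $\zeta\prec\eta$. All estimates below are uniform in $\eta$ and $\zeta$.

Declare cells of total size $\epsilon N+o(N)$ to be stock cells. Define $f$ to be constant on each of them, with every grade occupying at least $\sigma N$ sites, where $\sigma=\epsilon/(2m+2)$. Put $f=0$ on $H$ and $f=g=0$ on $U\cap W$. The remaining set $U^\circ=U\setminus W$ has size $\lambda N$ with $\lambda\geq1-2\epsilon-o(1)$.

Round each $\eta(x)$ independently to one of the two neighboring grades, preserving its expectation, and let $\bar c(\eta)$ be the expected count vector. Some outcome has count vector $\bar c(\eta)+o(N)$. Restrict it to $U^\circ$, and change at most $(1-\lambda)N+o(N)$ values so that the count vector becomes $\lambda\bar c(\eta)+o(N)$. This defines $f$ on $U^\circ$. Define $g$ on $U^\circ$ from $\zeta$ in the same way.

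The piecewise linear interpolation of a convex function is convex, so $\bar c(\zeta)\preceq\bar c(\eta)$. Hence Proposition \ref{sort} applies for large $n$, with $s'=s$ and $c=c(f,U)-\lambda\bar c(\eta)+\lambda\bar c(\zeta)$. Both $\|\eta-f\|_1$ and $\|f'-\zeta\|_1$ are at most $hN+2(1-\lambda)N+o(N)\leq5\epsilon N+o(N)$. Therefore
$$\|P\eta-\zeta\|_1\leq\|\eta-f\|_1+\|Pf-f'\|_1+\|f'-\zeta\|_1\leq11\epsilon N+o(N).$$
By Lemma \ref{basic}\,(b), $P\eta$ lies in the closure of $\mathcal R(\eta)$.
\end{proof}

\begin{remark}
In particular, on these graphs the largest amount of water that can be collected in any prescribed set $A$ equals the sum of the $|A|$ highest levels, up to $o(N)$. This holds although no single barrel can pass on more than a fraction $1/(\ell+1)$ of its content to a barrel at distance $\ell$ \cite{Tea}. The procedure moves levels, rather than the particular water that made them up.
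\end{remark}

\section{Bounded confidence in large boxes}\label{boxes}

From now on $d\geq2$ and $\mu\in(0,\frac12]$ are fixed, and the initial opinions $\eta_0(x)$ are i.i.d.\ with a law $\nu$ whose support is $[0,1]$. Let $\bar\nu$ be the mean of $\nu$ and $F^{-1}$ its quantile function. For $0<q<1$, the means of the lowest fraction $q$ and of the rest are
$$a(q)=\frac1q\int_0^qF^{-1}(u)\,du,\qquad b(q)=\frac1{1-q}\int_q^1F^{-1}(u)\,du.$$
For a box $\Lambda$, let $\partial\Lambda$ be the set of its sites that have a neighbor outside $\Lambda$. This set is connected, as $d\geq2$.

\begin{definition}\label{calm}
Fix $h=1/m$ and $q\in(0,1)$. A profile on a cube $\Gamma$ is \emph{calm} if all its values are within $7h$ of $\bar\nu$. It is \emph{split} if $\Gamma$ has a partition into non-empty sets $V_1,\dots,V_4$ such that $\partial\Gamma\subseteq V_4$, no edge joins $V_i$ and $V_j$ when $|i-j|\geq2$, and the values on $V_i$ lie in $I_i$, where
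$$I_1=[0,a(q)+7h],\quad I_2=[1-5h,1],\quad I_3=[0,5h],\quad I_4=[b(q)-7h,1].$$
\end{definition}

In a split cube, a low region and a high region are separated by two walls of extreme opinions.

\begin{proposition}\label{cube}
Let $\theta>10h$. There is a $\gamma>0$ such that, for large $n$, the following holds with probability at least $1-\exp(-\gamma n^{d/2})$ on a cube $\Gamma$ of side $n$. Some finite sequence of meetings in $\Gamma$ turns $\eta_0$ into a calm profile, and another one turns it into a split profile.
\end{proposition}

Under a confidence bound it is not enough to pretend that there is a stock. We will find a small one in the initial profile and let it reproduce itself on larger and larger boxes.

The \emph{initial grade} of $x$ is the $j$ for which $jh$ is nearest to $\eta_0(x)$, with ties broken upwards. Let $p_j>0$ be its probabilities and $p=\min_jp_j$. We fix, in this order, a number $0<\tau\leq p/100$ that is small enough in terms of $m$ and $q$, an odd integer $K\geq1/\tau$, and an integer
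\begin{equation}\label{r}
r\geq\max\Big\{\frac{m+1}\tau,\ \frac{100(m+1)K^2}{ph}\Big\}.
\end{equation}

\begin{definition}
A profile on a box $\Lambda$ is \emph{charged} if it is uniformly within $h$ of a graded profile $f$ with the following properties. It is constant on $\partial\Lambda$. The interior $\Lambda\setminus\partial\Lambda$ is a disjoint union of straight segments, each adjacent to $\partial\Lambda$, on each of which $f$ is constant. Every grade occupies at least $p|\Lambda|/2$ interior sites.

A pair of boxes $\Lambda\subset\Lambda'$ is a \emph{step of size $n$} if $\Lambda'$ arises by prolonging one side of $\Lambda$ at both ends, $|\Lambda|\leq\tau|\Lambda'|$, and the lengths of all sides of both boxes and of both prolongations lie in $[n/K^2,n]$. The step is \emph{typical} if the frequency of each initial grade $j$ in $\Lambda'\setminus\Lambda$ is within $\tau$ of $p_j$.
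\end{definition}

In the next three lemmas we consider a typical step of large size $n$, and a profile that is charged on $\Lambda$ and equals $\eta_0$ on $U=\Lambda'\setminus\Lambda$. We put $N=|\Lambda'|$ and $H=\partial\Lambda$. Then $N$ is of order $n^d$, $|H|=O(n^{d-1})$ and $|\Lambda|\geq N/K^2$.

Say that the prolongation is in direction $1$. Then $U$ consists of \emph{rows} in this direction, each starting next to $H$. On either side of $\Lambda$, group the rows into \emph{tubes} of between $r$ and $2r$ rows that are consecutive in direction $2$ and agree in the coordinates $3,\dots,d$. The first $m+1$ rows of a tube form its \emph{cable}, and are called \emph{lanes} $0,\dots,m$. By (\ref{r}), the cables contain at most $(m+1)N/r\leq\tau N$ sites.

\subsection{Laying the cables}

\begin{lemma}\label{cables}
There is a sequence of poolings of spread at most $5h$ that touches only $\Lambda$ and the cables, after which the interior of $\Lambda$ is within $2h$ of $f$, the hub is within $2h$ of a single grade, and every lane $j$ is within $2h$ of $jh$.
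\end{lemma}

\begin{proof}
Let $R_j$ be the set of interior sites of $\Lambda$ with grade $j$, and $y_j$ the current average on $R_j$. Then $|R_j|\geq pN/(2K^2)$, and initially $|y_j-jh|\leq h$. To \emph{lead} a connected set $B\supseteq H$ through a succession of adjacent grades means to pool $B\cup R_j$ for each of these grades in turn. Such a pooling changes $y_j$ by at most $|B|/|R_j|$. In each cable, let $(x,j)$ be the site of lane $j$ at distance $x$ from $\Lambda$. The path $(x,0),\dots,(x,m)$ is called column $x$.

\emph{The first columns.} Start with $B=H$. For $x=1,\dots,\lceil n^{1/3}\rceil$, lead $B$ down to grade $0$ and then up to grade $m$. On the way up, just before the pooling at grade $j$, add to $B$ the sites of column $x$ in all cables that have initial grade $j$. Finally lead $B$ from $m$ down to $0$, removing the lanes $j$ from $B$ after the pooling at grade $j$. The finished part of every lane $j$ now has level $y_j$. We have used $O(n^{1/3})$ poolings with $|B|=O(n^{d-2/3})$, so each $y_j$ has changed by $o(1)$.

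\emph{One more column.} Suppose that the lanes of a cable are finished up to column $x$, each at a constant level. Let $A_j$ be the part of lane $j$ in the columns before $x$. Pool the following connected sets.
\begin{enumerate}
\item For $j=1,\dots,m$: the set $A_j$ together with the sites $(x,i)$, $i\leq j$.
\item For $j=m,\dots,0$: the set $A_j$ together with column $x$ and those sites of column $x+1$ whose initial grade is at least $j$.
\item For $j=1,\dots,m$: the set $A_j$ together with the sites $(x,i)$ and $(x+1,i)$, $i\geq j$.
\end{enumerate}
The first stage raises column $x$ to grade $m$. The second lowers it to grade $0$, collecting each site of the next column at its own grade. The third sorts both columns into the lanes. Afterwards each lane has a constant level up to column $x+1$. This level has changed by at most $6(m+1)/(x-1)$, since $A_j$ was pooled at most three times with at most $2(m+1)$ other sites.

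\emph{Refilling.} Extend all unfinished cables in this way by $\ell=\lfloor n^{1/4}\rfloor$ columns, or up to their end. As $x\geq n^{1/3}$, the level of each lane $j$ stays within $o(1)$ of $y_j$. Its total excess or deficit relative to $y_j$ is at most $12$ times the number of sites just added to its cable. Now lead $H$ once through all grades, including the finished parts of all lanes $j$ in the pooling at grade $j$. This resets these lanes to level $y_j$. Repeat the extension and the refilling until the cables are complete, leading $H$ alternately upwards and downwards.

There are $O(n^{3/4})$ refillings. By (\ref{r}), together they change $y_j$ by at most
$$\frac{O(n^{3/4})\,|H|+12(m+1)N/r}{|R_j|}\leq o(1)+\frac h4.$$
So the levels on $R_j$ and on the finished parts of the lanes $j$ stay within $2h$ of $jh$ throughout, apart from the columns being processed. Every pooling involves only levels within $2h$ of two adjacent grades. This bounds the spread by $5h$.
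\end{proof}

\subsection{Reproducing the stock}

\begin{lemma}\label{extend}
Fix a grade $j_*$. There is a vector $c^*$ with sum $|U|$ and $|c^*_j-p_jN|\leq4\tau N$ for all $j$, with the following property. Let $g$ be a graded profile on $\Lambda'$ that has grade $j_*$ on $\Lambda$ and at most seven intervals of constancy on each row. Suppose that $\|c(g,U)-c\|_\infty\leq n^{d-1/2}$ for some $c\preceq c^*$. Then a sequence of poolings of spread at most $8h$ produces a profile $g+u'+u''$ with
$$\|u'+u''\|_\infty\leq4h,\qquad\|u'\|_\infty\leq0.6\,h,\qquad\|u''\|_1\leq6h\tau N.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{cables} and call the result $\eta$. Redefine $f$ on $H$ as the present grade of the hub. Extend $f$ to $U$ by giving grade $j$ to the lanes $j$, and the initial grade to all other sites. Then $\eta-f=u_1+u_2$, where $u_2$ is the restriction to $\Lambda$ and the cables. We have
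$$\|\eta-f\|_\infty\leq2h,\qquad\|u_1\|_\infty\leq h/2,\qquad\|u_2\|_1\leq4h\tau N.$$

Take the interior segments of $\Lambda$ as stock cells and the tubes as working cells. With the hub $H$, this is a scaffold of mesh $O(1/n)$ on $\Lambda'$. Both $f$ and $g$ are $k$-layered on every tube, with $k=14r(m+1)$. For $f$, take the lanes first and then the other rows in order, one grade at a time. For $g$, take the intervals of each row in order of their distance from $H$.

Let $s'$ be the vector with sum $|S|$ whose entries are proportional to $3^{-|j-j_*|}$, and put $c^*=c(f,U)+s-s'$. The bound on $c^*$ holds because the step is typical and both $\Lambda$ and the cables have at most $\tau N$ sites. Proposition \ref{sort} applies with $\sigma=3^{-m}p/(2K^2)$ and $\epsilon=\min\{h/10,\sigma/100\}$. It yields poolings that take $f$ to within $h/10$ of a graded profile $f'$.

We append poolings that dissolve the stock, and describe their effect on $f'$. Let $S_j$ be the set of stock sites with grade $j$ in $f'$. By the choice of $s'$,
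$$|H|+\sum_{i<j}|S_i|\leq0.6\,|S_j|\quad(j\leq j_*),\qquad|H|+\sum_{i>j}|S_i|\leq0.6\,|S_j|\quad(j\geq j_*).$$
For $j=1,\dots,j_*$, pool $H\cup S_0\cup\dots\cup S_j$. By induction, the level produced is within $h$ of $jh$, since $2h\cdot0.6/1.6<h$. If $j_*<m$, pool $H$ with $S_{j_*+1},\dots,S_m$ in turn, which changes the levels of these sets by $o(1)$. Then pool $H\cup S_m\cup\dots\cup S_j$ for $j=m-1,\dots,j_*+1$, and finally pool $\Lambda$. By the same estimate, $\Lambda$ ends up within $h$ of $j_*h$. The spread on $f'$ is at most $3h+o(1)$.

Let $P$ be the combined sequence. Its spread is at most $4h$ on $f$, hence at most $8h$ on $\eta$. The error $u_0=Pf-g$ is at most $0.1h$ in absolute value on $U$, and at most $1.1h$ on $\Lambda$. The claim follows from Lemma \ref{basic}\,(a) with $u'=Pu_1+u_0\mathbf 1_U$ and $u''=Pu_2+u_0\mathbf 1_\Lambda$.
\end{proof}

The error inherited from $\Lambda$ is small in $\ell^1$. This is what keeps errors from accumulating over many steps.

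\begin{lemma}\label{grow}
There is a sequence of poolings of spread at most $9h$ after which $\Lambda'$ is charged.
\end{lemma}

\begin{proof}
Take $j_*=0$ and $g=0$ on $\Lambda\cup\partial\Lambda'$. On each row, let $g$ be constant off $\partial\Lambda'$, with the grades chosen such that $c(g,U)=c^*+O(n^{d-1})$. Every grade then occupies at least $pN/2$ interior sites of $\Lambda'$. The interior consists of segments of rows and of the remaining sites of $\Lambda$, which we cut into segments in direction $2$. All these segments are adjacent to $\partial\Lambda'$, and $g$ is constant on each.

Apply Lemma \ref{extend}. Then, for $j=0,\dots,m$, pool $\partial\Lambda'$ with the interior sites of grade $j$ in $g$. The level produced differs from $jh$ by at most $0.6h+12h\tau/p+o(1)\leq h$. So the profile is charged, with the boundary at grade $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cube}]
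Let $n_0$ be a large odd integer. To each site $z$ in the central cube of $\Gamma$ of side $n/3$ we assign a chain of boxes. Start with the cube of side $n_0$ centered at $z$. Prolong its sides symmetrically by the factor $K$, one at a time and in cyclic order, until reaching the last cube of side at most $n/K$. Then use $d$ further prolongations to reach $\Gamma$. Any two consecutive boxes form a step, whose size we take to be the longest side of the larger box.

By Hoeffding's inequality, a step fails to be typical with probability at most $2(m+1)\exp(-\tau^2|\Lambda'|)$. Choose $n_0$ so large that these bounds sum to less than $\frac12$ along a chain, and that the three lemmas hold for all sizes from $n_0$ on. For large $n_0$, the initial profile is also charged on the first cube with some probability $\pi>0$, since every pattern of initial grades has positive probability.

Call $z$ \emph{lucky} if its first cube is charged and all its steps of size at most $\sqrt n$ are typical. By independence this has probability at least $\pi/2$. It depends only on sites within $\ell^\infty$-distance $\sqrt n$ of $z$, so there are order $n^{d/2}$ independent candidates. In all chains together there are $O(n^d\log n)$ steps of size greater than $\sqrt n$, each with $|\Lambda'|$ at least of order $n^{d/2}$. Hence, with the probability claimed, some $z$ is lucky and all its steps are typical. Apply Lemma \ref{grow} to all these steps but the last. We then have a typical step $\Lambda\subset\Gamma$ with $\Lambda$ charged, and it remains to choose the target $g$ in Lemma \ref{extend}.

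For a non-negative vector $c$, let $[c]$ be the vector with the same sum and the same mean grade that is supported on the two grades nearest to this mean. Then $[c]\preceq c$ by Jensen's inequality.

\emph{A calm profile.} Let $j_*h$ be a multiple of $h$ nearest to $\bar\nu$. For small $\tau$, the mean level of $c^*$ is within $h$ of $\bar\nu$. Choose $g$ constant on each row, using only the grades of $[c^*]$, with $c(g,U)=[c^*]+O(n)$. The profile produced is within $6h$ of $\bar\nu$.

\emph{A split profile.} Let $j_*=m$. Write $c^*=c^-+c^+$, where $c^-$ consists of the lowest $qN$ units. For small $\tau$, the mean levels of $c^-$ and $c^+$ are within $h$ of $a(q)$ and $b(q)$. In each of the two components of $U$ place a box at distance at least $3$ from $\Lambda\cup\partial\Gamma$, such that their union $V_1$ has $qN+O(n^{d-1})$ sites. This is possible if $\tau<1-q$. Let $V_2$ and $V_3$ be the sets of sites at graph distance $1$ and $2$ from $V_1$, and let $V_4$ be the rest.

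Put $g=1$ on $V_2$ and $g=0$ on $V_3$. On each row, give the part in $V_1$ one of the grades of $[c^-]$, and the part in $V_4$ one of the grades of $[c^+]$. We can do this so that $c(g,U)=[c^-]+[c^+]+O(n^{d-1})$. Each row has at most seven intervals of constancy, and $[c^-]+[c^+]\preceq c^*$. So Lemma \ref{extend} produces a profile within $4h$ of $g$, where $g\leq a(q)+2h$ on $V_1$ and $g\geq b(q)-2h$ on $V_4$.

In both cases the spread is at most $9h<\theta$. By Lemma \ref{basic}\,(b), the poolings can be replaced by meetings at the cost of an additional error below $h$.
\end{proof}

\section{On the infinite lattice}\label{infinite}

\begin{definition}
A \emph{prelude} is a random partition of $\Z^d$ into finite sets, together with a finite list of edges inside each of them, whose joint law with $\eta_0$ is translation invariant. In the Deffuant model with this prelude, meetings first take place along the listed edges, subject to the confidence bound. Then the usual Poisson clocks, independent of everything else, are started.
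\end{definition}

Define
$$\theta^*=\sup_{0<q<1}\min\{1-a(q),\,b(q)\}.$$
Letting $q$ tend to $0$ and to $1$ shows that $\theta^*\geq\max\{\bar\nu,1-\bar\nu\}\geq\frac12$. For the uniform law, $a(q)=q/2$ and $b(q)=(1+q)/2$, so $\theta^*=\frac34$.

\begin{theorem}\label{main}
Consider the Deffuant model on $\Z^d$, $d\geq2$, with $\mu\in(0,\frac12]$ and i.i.d.\ initial opinions whose law has support $[0,1]$.
\begin{enumerate}[(a)]
\item For all $\theta>0$ and $\epsilon>0$, some prelude almost surely leads to weak consensus, with all opinions within $\epsilon$ of $\bar\nu$ from the end of the prelude on.
\item For $0<\theta<\theta^*$, some prelude almost surely leads to finally blocked edges.
\item For $\theta>\theta^*$, every prelude almost surely leads to weak consensus.
\end{enumerate}
\end{theorem}

Part (c) and the following lemma are the energy argument of \cite{Hag,HH14}. We include the proofs to cover preludes. For $t>0$, let $\eta_t$ be the profile after the prelude and $t$ units of Poisson time.

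\begin{lemma}\label{energy}
For every prelude, the following hold.
\begin{enumerate}[(a)]
\item If $A$ is a translation invariant event of positive probability and $\phi$ is convex and continuous, then $\E[\phi(\eta_t(0))\mid A]\leq\int\phi\,d\nu$.
\item Almost surely, the jumps of each opinion tend to $0$, and each edge is either finally blocked or has a difference tending to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the ergodic theorem, $\eta_0(0)$ has law $\nu$ given $A$. The prelude does not increase the average of $\phi(\eta(x))$ over the set of the partition that contains $0$. By translation invariance, this average has the same conditional expectation as $\phi(\eta(0))$. Likewise, the expected change of $\phi(\eta(0))$ during the Poisson phase equals the expected total change of $\phi(\eta(x))+\phi(\eta(y))$ in the meetings on $d$ edges $\langle x,y\rangle$, one in each direction. This is non-positive.

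(b) An effective meeting across a difference $s$ lowers $\eta(x)^2+\eta(y)^2$ by $2\mu(1-\mu)s^2$. By the identity just used, the sum of $s^2$ over the effective meetings on any edge has finite expectation. So the jumps tend to $0$. Whenever the absolute difference on an edge lies in $[\epsilon,\theta]$, the edge has probability $1/(4d-1)$ to ring before all adjacent edges. By the conditional Borel--Cantelli lemma, the difference therefore eventually avoids $[\epsilon,\theta]$, for every $\epsilon>0$. As the jumps tend to $0$, it eventually stays on one side of this interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (a), choose $h=1/m$ with $14h<\min\{\theta,\epsilon\}$, and any $q$. For (b), choose $q$ and then $h$ such that $10h<\theta<\min\{1-a(q),b(q)\}-12h$. Call a cube \emph{good} if the conclusion of Proposition \ref{cube} holds in it.

Take nested partitions of $\Z^d$ into cubes of side $2^i$, $i\geq0$, each uniformly shifted and all independent of $\eta_0$. Each cube with $i\geq1$ has $2^d$ children. By Proposition \ref{cube} and the Borel--Cantelli lemma, every site $x$ lies in only finitely many cubes that have a child which is not good. Let $\Gamma(x)$ be the largest of these cubes, or $\{x\}$ if there is none. If $y\in\Gamma(x)$, then $\Gamma(y)=\Gamma(x)$, so these cubes partition $\Z^d$. Each of them is good, because its parent has only good children.

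In each $\Gamma(x)$, use the first list of meetings that produces a calm profile in case (a), or a split profile in case (b). Here ``first'' refers to a fixed enumeration of the lists, in coordinates relative to the cube. This defines a prelude.

In case (a), all opinions now lie in $[\bar\nu-7h,\bar\nu+7h]$ and remain there. No edge can be blocked, so Lemma \ref{energy}\,(b) gives weak consensus.

In case (b), take the union of the sets $V_i$ over all cubes, for each $i$. Since the boundary of every cube lies in its $V_4$, edges still only join sets with equal or consecutive indices. Consecutive intervals $I_i$ are more than $\theta$ apart. So effective meetings take place only within one set, and they keep its opinions in the corresponding interval. All edges between different sets are blocked forever.

For (c), let $A$ be the event that some edge is finally blocked, and suppose that $\Prob(A)>0$. Call $x$ \emph{low} if $\limsup_t\eta_t(x)\leq1-\theta$, and \emph{high} if $\liminf_t\eta_t(x)\geq\theta$. As $\theta>\frac12$, no site is both. By Lemma \ref{energy}\,(b), a finally blocked edge joins a low site to a high one, and every neighbor of a low or high site is again low or high. So on $A$ all sites are low or high.

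Let $q=\Prob(0\text{ is low}\mid A)$. If $0<q<1$, put $y=F^{-1}(q)$. By Lemma \ref{energy}\,(a),
$$\E\big[\eta_t(0)\mathbf 1_{\{0\text{ is low}\}}\mid A\big]\geq qy-\int(y-u)_+\,\nu(du)=q\,a(q).$$
Letting $t\to\infty$ gives $a(q)\leq1-\theta$, and symmetrically $b(q)\geq\theta$. If $q\in\{0,1\}$, conservation of the mean gives $\theta\leq\max\{\bar\nu,1-\bar\nu\}$ instead. In every case $\theta\leq\theta^*$, a contradiction. So $\Prob(A)=0$, and Lemma \ref{energy}\,(b) gives weak consensus.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item For uniform opinions on $\Z$, the flatness estimates of \cite{Hag} (Prop.\ 5.1 and La.\ 6.3) hold for any order of the meetings. They give blocked edges for $\theta<\frac12$ and, together with Lemma \ref{energy}, weak consensus for $\theta>\frac12$, after every prelude. Thus the range of $\theta$ in which the prelude decides the outcome has length $0$ for $d=1$ and length $\frac34$ for every $d\geq2$.
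\item On a finite cube, Poisson clocks begin with any given list of meetings with positive probability. So Proposition \ref{cube} also applies to the ordinary Deffuant model. For $0<\theta<\theta^*$ and typical initial opinions on a large cube, both consensus and permanent disagreement have positive conditional probability.
\item We have not decided the case $\theta=\theta^*$, nor whether $\Delta$ tends to $0$ on strips of fixed width at least $2$. Whether Poisson clocks alone give the critical value $\frac12$ on $\Z^d$ also remains open.
\end{enumerate}
\end{remark}

\end{document}
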